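# Finding defects in glasses by sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-level systems (TLS) dominate the thermal properties of glasses near 1 K, but few pairs of energy minima form one. Current searches predict the quantum splitting of every pair with a machine learning model trained on one-dimensional calculations, with no control of the error. We show that in the semiclassical regime the splitting of the full many-body problem is the difference of two numbers, one for each minimum, and we prove an error bound at every order in $\hbar$. The bound depends on system size only through a computable elastic susceptibility, and it requires neither crystalline order nor a phonon gap. TLS can therefore be located by sorting, without training. Under the usual assumption of a smooth distribution of asymmetries, the sort misses no TLS and has precision $1-O(\hbar)$ among double wells. Classifiers whose inputs leave the zero-point energy undetermined have precision $O(\hbar)$, and including that energy only at the harmonic level leaves a finite error rate. All results are analytical.

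## I. Introduction

The specific heat of a glass near 1 K is almost linear in temperature and far exceeds that of the corresponding crystal. The accepted explanation is that small groups of atoms move between two nearly degenerate arrangements, called two-level systems (TLS) [1, 2]. Simulations can identify these defects. One collects many minima of the potential energy, or inherent structures (IS), joins selected pairs by a minimum energy path, and solves a Schrödinger equation along the path [3, 4].

Most of this effort goes into pairs whose quantum splitting is too large. Ciarella *et al.* [5] reduced the waste with a machine learning (ML) model that predicts the splitting from ten classical features of a pair. Trained on about $10^4$ paths, it scans all pairs of a library and, in argon units, raises the yield of TLS per path calculation about fifteenfold or more. Recent work has used learned force fields to accelerate the exploration, while keeping the one-dimensional description [6]. Cang and Wang have also tested the effect of adding the zero-point energies of the spectator modes to the asymmetry [7].

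Three difficulties remain. The prediction is made pair by pair, so its cost is quadratic in the number $N_{IS}$ of minima. Nothing guarantees that a rejected pair is not a TLS. Finally, the training labels are themselves approximate, since they retain one coordinate out of $3N$.

Several ingredients of a remedy are known. In small molecules, zero-point and anharmonic energies are recognized as contributions to the splitting of asymmetric wells [8–10], and lattice modes matter for hydrogen tunneling in crystals [11]. At fixed $N$, the level of a well has an asymptotic expansion in $\hbar$ [12]. Expansions of the energy per particle that are uniform in $N$ exist for wells with a uniformly positive Hessian [13, 14]. These results do not cover a large glass. Acoustic phonons close the gap of the Hessian, and an error proportional to $N$ soon exceeds the splitting of a single defect.

This paper has two aims: (i) to predict the many-body splitting from the two minima alone, with a proven error that is not extensive, and (ii) to determine what information any successful predictor needs. For (i) we prove that the bulk errors of the two minima cancel at every order in $\hbar$ (Theorem 1). The expansion coefficients are the standard ones, and the new result is the error bound. For (ii) we compare the resulting search with predictors built on less information (Theorem 2 and Proposition 3). We report no simulations.

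## II. Results

We take the particle mass, diameter and interaction energy as units, so that $\hbar$ is dimensionless. For argon, $\hbar\approx0.016$. A double well (DW) is a TLS when its splitting $E_{qs}$ is below

$$E_c=2\pi\hbar^2 .\tag{1}$$

This is the threshold of Ref. [3], which gives the value $0.0015$ used in Ref. [5]. It is of second order in $\hbar$, so a reliable predictor must be exact through that order.

### A. Sorting approach

Let $E_\alpha$ be the energy of IS $\alpha$, $H_\alpha$ its Hessian and $\omega_i$ its $3N-3$ vibrational frequencies. Let $T_{ijl}$ and $Q_{ijlm}$ be the third and fourth derivatives of the potential energy $V$ in normal coordinates. Perturbation theory about the minimum defines the *dressed energies*

$$E^{(k)}_\alpha=E_\alpha+\sum_{j=1}^k a_j^\alpha\hbar^j ,\tag{2}$$

where $a_1=\frac12\sum_i\omega_i$ and

$$a_2=\sum_{ij}\frac{Q_{iijj}}{32\,\omega_i\omega_j}-\sum_l\frac{1}{32\,\omega_l^2}\Big(\sum_i\frac{T_{iil}}{\omega_i}\Big)^2-\sum_{ijl}\frac{T_{ijl}^2}{48\,\omega_i\omega_j\omega_l(\omega_i+\omega_j+\omega_l)} .\tag{3}$$

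These are properties of a single IS. We look for defects whose total displacement $d=|x_\beta-x_\alpha|$ is at most a fixed $d_0$. The TLS of Ref. [5] mostly have $d<0.9$. The procedure is as follows.

1. Collect a library of IS, as in Refs. [3, 5].
2. Compute $E^{(2)}_\alpha$ once for each IS.
3. Sort these numbers and list the pairs with $|E^{(2)}_\beta-E^{(2)}_\alpha|\le E_c+R_2$, where the margin $R_2$ is given in Eq. (6).
4. Among them, keep the pairs with $d\le d_0$ that form a DW, as checked with the nudged elastic band (NEB) method.

Step 2 takes $N_{IS}$ evaluations. Step 3 takes $O(N_{IS}\ln N_{IS}+K)$ operations, where $K$ is the number of pairs listed. The path in step 4 only establishes that the two minima are adjacent, and it does not enter the splitting.

### B. Quality of the prediction

The error is governed by one number per structure. For a bond $b=(i,j)$ of the neighbor list, let $B_bu=u_j-u_i$ be its change under a displacement $u$. We define the $3\times3$ matrices $\Gamma^\alpha_{bb'}$ and the *elastic susceptibility* $\Lambda_\alpha$ by

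$$\Gamma^\alpha_{bb'}(t)=B_b\,\frac{e^{-|t|\sqrt{H_\alpha}}}{2\sqrt{H_\alpha}}\,B_{b'}^T,\qquad \Lambda_\alpha=\max_b\sum_{b'}\int_{-\infty}^\infty\|\Gamma^\alpha_{bb'}(t)\|\,dt .\tag{4}$$

Thus $\Lambda_\alpha$ bounds the harmonic response of a bond to unit forces on all bonds, in imaginary time. It can be computed from the same diagonalization as $a_1$. We let $\Lambda\ge1$ be an upper bound on $\Lambda_\alpha$ for the structures considered.

Long-wavelength phonons hardly stretch bonds, so a vanishing phonon gap has little effect on $\Lambda$. The $r^{-3}$ decay of elastic strain suggests $\Lambda\sim\ln N$. We prove such a bound for a lattice in Sec. IV G. In a glass, soft localized modes can make $\Lambda$ larger.

We next define the splitting without reference to a path. The *cell* of an IS is

$$\mathcal C_\alpha=\{x_\alpha+u:\ |B_bu|<\rho\ \text{ for all } b\},\qquad \rho=c_0\Lambda^{-3},$$

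with a small constant $c_0$ fixed in Sec. IV B. Let $\phi_\alpha$ and $\lambda_\alpha$ be the ground state and ground energy of $\hat H=-\frac{\hbar^2}2\nabla^2+V$ in this cell, with hard walls.

Now let $\Omega$ be any open region of configuration space containing the cells of $\alpha$ and $\beta$, for example a neighborhood of their two basins. Two orthonormal eigenstates $\Psi_1,\Psi_2$ of $\hat H$ in $\Omega$, again with hard walls, form a *doublet* if

$$\big|\langle\Psi_1,\phi_\alpha\rangle\langle\Psi_2,\phi_\beta\rangle-\langle\Psi_1,\phi_\beta\rangle\langle\Psi_2,\phi_\alpha\rangle\big|\ge\tfrac12 .\tag{5}$$

In an ideal two-level model the left side equals one for every mixing angle. The splitting is $E_{qs}=|\mathcal E_2-\mathcal E_1|$, where $\mathcal E_j$ is the energy of $\Psi_j$. If a resonance with further levels prevents a doublet from forming, we set $E_{qs}=|\lambda_\beta-\lambda_\alpha|$.

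**Theorem 1.** *Consider a glass with smooth finite-range pair interactions, as specified in Sec. IV A, and two distinct IS with $d\le d_0$. There are positive constants $c,c',C_k$, independent of $N$, $\Lambda$, $\hbar$ and $\Omega$, with the following property. If $\Lambda^7\hbar\ln N\le c$, then for every $k\ge1$*

$$\Big|E_{qs}-\big|E^{(k)}_\beta-E^{(k)}_\alpha\big|\Big|\le R_k\equiv C_k(\Lambda^7\hbar)^{k+1}.\tag{6}$$

*A doublet exists unless more than two levels lie within $\exp[-c'/(\Lambda^7\hbar)]$ of $\lambda_\alpha$ or $\lambda_\beta$.*

The proof is given in Secs. IV B–E.

The error of each dressed energy $E^{(2)}$ is in general of order $N\hbar^3$, which reaches the threshold (1) at $N\sim1/\hbar$. In Eq. (6) the factor $N$ has cancelled. If $\Lambda$ grows as a power of $\ln N$, then $R_2/E_c\to0$ even when $N$ grows as an arbitrary power of $1/\hbar$. The bound includes all transverse modes, their anharmonic couplings, and tunneling along every path in $\Omega$.

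### C. Capturing all TLS

By Theorem 1, the sort retains every TLS of the library with $d\le d_0$, and every retained pair has $E_{qs}\le E_c+2R_2$. Neither statement uses a statistical assumption.

To compare methods, we draw a DW from an ensemble that does not depend on $\hbar$ and that satisfies the structural assumptions of Theorem 1 with fixed $\Lambda$. We order its two minima at random and write

$$\Delta E=E_\beta-E_\alpha,\qquad A_j=a_j^\beta-a_j^\alpha .$$

We also allow an approximation $\tilde A_2$ to $A_2$. The harmonic approximation is $\tilde A_2=0$, and keeping the anharmonicity of the reaction coordinate alone gives another.

As in the tunneling model [1, 2], we assume a smooth distribution of asymmetries. Precisely, given $(A_1,A_2,\tilde A_2)$, the variable $\Delta E$ has a density $p$ that is bounded by a constant and continuous at zero, with mean $p_0=\mathbb E\,p(0)>0$.

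The *recall* of a selection rule is the probability that a TLS is selected. Its *precision* is the probability that a selected DW is a TLS.

**Theorem 2.** *In this ensemble, as $\hbar\to0$:*

*(a) The sort has recall $1$ and precision $1-O(\hbar)$. The probability that a DW is a TLS is $2p_0E_c\,[1+o(1)]$.*

*(b) Let $\mathcal F$ be a list of features. Suppose that, given $\mathcal F$ and $\Delta E$, the variable $A_1$ has a density bounded by a constant $M$. Then every rule based on $\mathcal F$ and $\Delta E$ has precision $O(\hbar)$, whatever its recall and however much independent training data it uses.*

*(c) The rule $|\Delta E+\hbar A_1+\hbar^2\tilde A_2|\le E_c$ has recall and precision both tending to*

$$\frac1{p_0}\,\mathbb E\Big[p(0)\,\max\Big(0,\,1-\frac{|A_2-\tilde A_2|}{4\pi}\Big)\Big].\tag{7}$$

The hypothesis of (b) says that the features do not determine the change of the sum of all $3N-3$ frequencies. We expect it to hold for the ten features of Ref. [5], and to remain true if the one-dimensional splitting is added to them. It is an assumption about the ensemble, which we have not proved for that glass. Under it, the limitation lies in the inputs of the ML model, and further training cannot remove it.

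Part (c) shows that the zero-point energies of the spectator modes are not sufficient either. The limit (7) equals one only if $\tilde A_2=A_2$ for almost all nearly symmetric wells. Table I summarizes the comparison.

| Predictor | Evaluations | Error on $E_{qs}$ | Precision among DW |
|---|---|---|---|
| ML on classical features [5] | One per pair, after training | Order $\hbar$ | $O(\hbar)$ |
| One-dimensional path [3, 4, 6] | One NEB per pair | Order $\hbar$ | $O(\hbar)$ |
| Harmonic zero-point energy added, cf. [7] | One Hessian per IS | Order $\hbar^2$ | Eq. (7) |
| Sorting $E^{(2)}$ | One per IS, no training | $O(\hbar^3)$ | $1-O(\hbar)$, none missed |

**Table I.** Asymptotic comparison for the many-body splitting, under the hypotheses of Theorem 2.

### D. Microscopic features that determine a TLS

There is also a deterministic limit on what a predictor may omit.

**Proposition 3.** *Suppose that some bond has different lengths in $\alpha$ and $\beta$. By changing the potential of that bond alone, one can*

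*(a) change $A_1$ while preserving the positions and energies of both IS;*

*(b) change $A_2$ while preserving the positions and all derivatives of $V$ through third order at both IS.*

Combined with Theorem 1, this shows that no formula built from positions and energies has error $o(\hbar)$ for all potentials. Likewise, no formula that stops at third derivatives has error $o(E_c)$. Equation (3) therefore uses derivatives of the lowest possible order.

The sensitivity to vibrations is strong. For argon, a change of only $4\pi\hbar\approx0.2$ in the sum of all frequencies shifts the splitting by the entire threshold. The total number of TLS is more robust. By Theorem 2(a), it agrees to leading order with the number of DW satisfying $|\Delta E|<E_c$. Zero-point motion thus changes which DW are TLS while preserving their number, and our result does not conflict with the depletion of TLS in stable glasses [3, 5].

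## III. Discussion

We have replaced a learned function of pairs by the difference of an explicit function of single structures. In the regime of Theorem 1, this improves on the predictor of Ref. [5] in four ways. It addresses the many-body splitting, has a proven error, needs no training, and takes a linear number of evaluations. It also controls the $\hbar^2$ terms that a harmonic correction omits, which are as large as the threshold.

The theorem is semiclassical, and we have not optimized the constants or the exponent of $\Lambda$. We have not shown that the argon samples of Ref. [5] satisfy its smallness condition, and the bound is probably too crude to certify them. That condition makes tunneling exponentially weak. Shallow wells, whose tunneling amplitude is comparable to $E_c$, still require a path or instanton calculation [8–10].

One evaluation of Eq. (3) also costs far more than one ML inference, and we make no claim about running times on existing libraries. The DW classifier of Ref. [5] remains useful in step 4, where $K$ can be large.

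The result suggests a different target for machine learning. A model could learn the dressed energy of a single IS from labels that require no path calculation. Pairs would then be found by sorting its outputs.

## IV. Methods

### A. Glass-forming model

We consider $N\ge2$ distinguishable particles in a periodic cubic box. The pair potentials are bounded below and vanish beyond a distance $r_c$. We remove the center of mass, so displacements belong to $X=\{u:\sum_iu_i=0\}$. Each IS has a positive definite Hessian on $X$.

The IS of one glass share a neighbor list, and the box is large enough that each bond involves a single periodic image. In unwrapped coordinates the bond vectors satisfy $\Delta r_b\equiv r_b^\beta-r_b^\alpha=B_b(x_\beta-x_\alpha)$. We regard the bond energy $v_b$ as a function of the bond vector and assume the following.

* **(A1)** The list contains every pair closer than $r_c+r_0$ in some IS. Each particle has at most $z$ bonds.
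* **(A2)** Within a distance $r_0$ of each $r_b^\alpha$, the function $v_b$ is smooth, and its derivative of order $j$ is bounded by $M_j$.
* **(A3)** In each IS, two particles at distance $r$ are joined by a chain of at most $\ell r$ bonds.

Constants $c$ and $C$ may change from line to line. They depend only on $r_c,r_0,z,\ell,d_0$, the $M_j$, and any indicated subscripts.

The potential of Ref. [5] is only twice differentiable at its cutoff. It satisfies (A2) if $r_0$ is smaller than the distance of every pair from the cutoff, which depends on the sample. A smooth cutoff removes this restriction.

Let $K_b^\alpha=\nabla^2v_b(r_b^\alpha)$, so that $H_\alpha=\sum_bB_b^TK_b^\alpha B_b$. For $|y|\le r_0/2$ and $j\ge2$,

$$\|\nabla^jv_b(r_b^\beta+y)-\nabla^jv_b(r_b^\alpha+y)\|\le C_j|\Delta r_b| .\tag{8}$$

This follows from the mean value theorem if $|\Delta r_b|\le r_0/2$, and from boundedness otherwise.

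### B. Interpolation between the two wells

We superpose the two wells and deform one into the other. Set $H_s=(1-s)H_\alpha+sH_\beta$ for $0\le s\le1$, and define $\Gamma^s$ and $\Lambda_s$ by Eq. (4).

**Lemma 4.** *We have $D\equiv\sum_b|\Delta r_b|\le C\Lambda$ and $\Lambda_s\le C_*\Lambda^3$.*

*Proof.* Following Kanzaki [15], we treat the nonlinear forces as sources in the harmonic solid. Let

$$n_b=\nabla v_b(r_b^\beta)-\nabla v_b(r_b^\alpha)-K_b^\alpha\Delta r_b .$$

The two cases used for Eq. (8) give $|n_b|\le C|\Delta r_b|^2$. Force balance in both IS gives $H_\alpha(x_\beta-x_\alpha)=-\sum_bB_b^Tn_b$. Since $\int\Gamma^\alpha_{bb'}\,dt=B_bH_\alpha^{-1}B_{b'}^T$ and $\Gamma^\alpha_{b'b}=(\Gamma^\alpha_{bb'})^T$,

$$D\le\Lambda\sum_b|n_b|\le C\Lambda\sum_b|\Delta r_b|^2\le 2zC\Lambda d_0^2 .$$

Convexity of the matrix inverse gives

$$\int\operatorname{tr}\Gamma^s_{bb}\,dt=\operatorname{tr}B_bH_s^{-1}B_b^T\le3\Lambda .\tag{9}$$

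The full matrix $\Gamma^s(t)$ is positive semidefinite, so $\|\Gamma^s_{bb'}\|\le\frac12(\operatorname{tr}\Gamma^s_{bb}+\operatorname{tr}\Gamma^s_{b'b'})$. Hence $\int\|\Gamma^s_{bb'}\|\,dt\le3\Lambda$ for all $b,b'$.

The resolvent identity for $-\partial_t^2+H_s$ reads

$$\Gamma^s_{bb'}=\Gamma^\alpha_{bb'}-s\sum_{b''}\Gamma^s_{bb''}*(K^\beta_{b''}-K^\alpha_{b''})\Gamma^\alpha_{b''b'},$$

where $*$ is convolution in time. We take norms, integrate, sum over $b'$ and use Eq. (8). This yields $\Lambda_s\le\Lambda+3\Lambda\cdot CD\cdot\Lambda\le C_*\Lambda^3$. ∎

Let $w_b^\alpha(y)$ be $v_b(r_b^\alpha+y)$ minus its Taylor polynomial of degree two. Fix a smooth function $0\le\chi\le1$ on $\mathbb R^3$, equal to one for $|\eta|\le2$ and to zero for $|\eta|\ge3$. For $\rho\le\min(1,r_0/6)$, put

$$f_b^\alpha(\eta)=\rho^{-3}\chi(\eta)\,w_b^\alpha(\rho\eta),\qquad f_b^s=(1-s)f_b^\alpha+sf_b^\beta .$$

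These functions vanish at zero together with their first two derivatives. Their derivatives of each order are bounded independently of $\rho$. By Eq. (8), the derivative of order $j$ of $f_b^\beta-f_b^\alpha$ is bounded by $C_j|\Delta r_b|$.

We take $\rho=c_0\Lambda^{-3}$ with $c_0$ so small that

$$2C_*c_0\sup\|\nabla^2f_b^s\|\le\tfrac12 ,\tag{10}$$

and define on all of $X$

$$U_s(u)=\tfrac12u\cdot H_su+W_s(u),\qquad W_s(u)=\rho^3\sum_bf_b^s(\eta_b),\qquad\eta_b=B_bu/\rho .$$

Let $B$ collect all the $B_b$. Schur's test gives $\|BH_s^{-1}B^T\|\le\Lambda_s$, which is equivalent to $B^TB\le\Lambda_sH_s$. The Laplacian $B^TB$ of a connected graph is at least $c/N^2$ on $X$. Together with Eq. (10), these facts give

$$\tfrac12H_s\le\nabla^2U_s\le2H_s,\qquad H_\alpha,H_\beta\ge\frac{c}{N^2\Lambda}.\tag{11}$$

If $|B_bu|<2\rho$ for all $b$, then (A3) gives $|u_i-u_j|\le2\ell\rho\,r_{ij}$ for every pair at distance $r_{ij}$. For small $c_0$, no unlisted pair then interacts, and distinct $u$ represent distinct configurations. On this set $V(x_\alpha+u)=E_\alpha+U_0(u)$ exactly, and likewise $V(x_\beta+u)=E_\beta+U_1(u)$.

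The two cells are disjoint. Otherwise $x_\beta$ would lie in the set just described and would be a second critical point of the strictly convex function $U_0$.

### C. Local quantum fluctuations

Let $\psi_s>0$ and $e_s$ be the ground state and ground energy of $\hat H_s=-\frac{\hbar^2}2\nabla^2+U_s$ on $X$. We write $\langle\cdot\rangle_s$ for the average with density $\psi_s^2$. The expansion parameter is

$$g=\sqrt{\hbar\Lambda}/\rho=\sqrt{\Lambda^7\hbar}/c_0 .$$

**Lemma 5.** *Let $0<g\le1$. For every bond and every $s$:*

*(a) $\langle|\eta_b|^p\rangle_s^{1/p}\le Cg\sqrt p$ for all $p\ge2$.*

*(b) Let $F$ be smooth, with $F(0)=0$, $\nabla F(0)=0$, and derivatives of orders $2,\dots,2k+2$ bounded by one. There are numbers $m_j$ independent of $\hbar$, with $|m_j|\le C_k$, such that*

$$\Big|\langle F(\eta_b)\rangle_s-\sum_{j=1}^km_jg^{2j}\Big|\le C_kg^{2k+2}.$$

The proof uses stochastic quantization [16], which Ref. [17] applied to the remainder of a perturbation series in field theory. We precondition the dynamics with the harmonic propagator, as in Fourier acceleration [18], and write it in bond variables. The phonon gap then never appears.

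*Proof.* **Step 1: discretization.** Let $G(t)=e^{-|t|\sqrt{H_s}}/(2\sqrt{H_s})$. Take the centered Gaussian law of $(u_t)$, for $t=-n\varepsilon,\dots,n\varepsilon$, with covariance $\hbar G(t-t')$. Reweight it by $\exp[-(\varepsilon/\hbar)\sum_tW_s(u_t)]$. The density of $u_0$ is then proportional to

$$e^{-\varepsilon W_s/\hbar}\Big[\big(e^{-\varepsilon\hat H_{\rm harm}/\hbar}e^{-\varepsilon W_s/\hbar}\big)^n\psi_{\rm harm}\Big]^2,$$

where $\hat H_{\rm harm}=\hat H_s-W_s$ and $\psi_{\rm harm}$ is its ground state.

Let $\varepsilon\to0$ at fixed $n\varepsilon$, and then let $n\varepsilon\to\infty$. Since $W_s$ is bounded, Trotter's formula and the spectral theorem show that this density converges to $\psi_s^2$ in $L^1$. For small $\varepsilon$, convergence of Riemann sums also gives

$$\max_b\sum_{b'}\varepsilon\sum_t\|\Gamma^s_{bb'}(t)\|\le2C_*\Lambda^3 .\tag{12}$$

**Step 2: Langevin representation.** Write $\mathsf G$ for the matrix $G(t-t')$. The reweighted law is invariant under the finite-dimensional diffusion

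$$du=-[u+\varepsilon\mathsf G\nabla W_s(u)]\,d\tau+\sqrt{2\hbar\mathsf G}\,d\mathsf w_\tau ,$$

where $\mathsf w$ is a standard Brownian motion and $\nabla W_s$ acts on each time slice. Take the stationary solution, integrate its linear part from $\tau=-\infty$, and apply $B_b/\rho$. This gives

$$\eta=gZ-\mathcal K\nabla f^s(\eta),\qquad(\mathcal Ky)_{b,t}(\tau)=\rho\varepsilon\sum_{b',t'}\Gamma^s_{bb'}(t-t')\int_0^\infty e^{-\sigma}y_{b',t'}(\tau-\sigma)\,d\sigma .\tag{13}$$

Here $Z$ is a centered Gaussian field whose law does not depend on $\hbar$. Its covariance at equal $\tau$ is $\Gamma^s/\Lambda$. By Cauchy–Schwarz, Eq. (9) and $\operatorname{tr}B_bB_b^T=6$, we have $\mathbb E|Z_{b,t}|^2\le\sqrt{18\Lambda}/(2\Lambda)\le3$.

Define $\|y\|_p=\sup_{b,t,\tau}(\mathbb E|y_{b,t}(\tau)|^p)^{1/p}$. Minkowski's inequality and Eq. (12) give $\|\mathcal Ky\|_p\le2C_*c_0\|y\|_p$. The norm $\|\eta\|_p$ is finite because $\nabla f^s$ is bounded. Equations (10) and (13) then give $\|\eta\|_p\le g\|Z\|_p+\frac12\|\eta\|_p$, so

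$$\|\eta\|_p\le2g\|Z\|_p\le Cg\sqrt p .\tag{14}$$

**Step 3: iteration.** Set $\eta^{(0)}=0$ and $\eta^{(l+1)}=gZ-\mathcal K\nabla f^s(\eta^{(l)})$. By induction, every iterate satisfies Eq. (14). Since $\nabla^2f_b^s(0)=0$,

$$|\nabla f_b^s(y)-\nabla f_b^s(y')|\le C(|y|+|y'|)\,|y-y'| .$$

Hölder's inequality therefore gives $\|\eta-\eta^{(l+1)}\|_p\le C_pg\|\eta-\eta^{(l)}\|_{2p}$. Hence $\|\eta-\eta^{(l)}\|_p\le C_{l,p}g^{l+1}$.

We also have $|F(y)-F(y')|\le(|y|+|y'|)|y-y'|$. At $t=\tau=0$, it follows that

$$|\mathbb EF(\eta_b)-m(g)|\le C_kg^{2k+2},\qquad m(g)\equiv\mathbb EF(\eta_b^{(2k)}).$$

The function $m$ is defined for $|g|\le1$ and vanishes at zero. It is even, because $Z$ and $-Z$ have the same law. Induction on $l$, using the chain rule and Hölder's inequality, gives $\|\partial_g^j\eta^{(l)}\|_p\le C_{j,l,p}$. The derivatives of $m$ through order $2k+2$ are thus bounded by $C_k$. Taylor's theorem proves (b) for the discretized law.

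**Step 4: continuum limit.** The moment bounds (14) are uniform in $\varepsilon$ and $n$, so the averages in (a) and (b) converge in the limit of Step 1. The Taylor coefficients are bounded and independent of $\hbar$. Passing to subsequences along which they converge proves the lemma. ∎

### D. Cancellation of the bulk error

We have $\partial_sU_s=\rho^2\sum_bF_b(\eta_b)$, where

$$F_b(\eta)=\tfrac12\eta\cdot(K_b^\beta-K_b^\alpha)\eta+\rho\,(f_b^\beta-f_b^\alpha)(\eta).$$

The function $F_b$ and its gradient vanish at zero. By Eq. (8), its derivatives of orders $2,\dots,2k+2$ are at most $C_k|\Delta r_b|$. The ground state of $\hat H_s$ is nondegenerate, so the Hellmann–Feynman formula and Lemma 5(b) give

$$e_1-e_0=\rho^2\sum_b\int_0^1\langle F_b(\eta_b)\rangle_s\,ds=P_k(\hbar)+\mathcal R,\qquad|\mathcal R|\le C_k\rho^2D\,g^{2k+2}.$$

Here $P_k$ is a polynomial of degree at most $k$. The coefficients $m_j$ can be integrated over $s$ because they are bounded and are obtained as successive limits, for $g\to0$, of measurable functions of $s$. The sum over bonds has produced $D$ in place of $N$, and Lemma 4 gives $\rho^2D\le C$.

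To identify $P_k$ we use Simon's theorem [12]. For a smooth, nonnegative, polynomially bounded confining potential whose only zero is a nondegenerate minimum, the ground energy has an asymptotic series in $\hbar$ given by Rayleigh–Schrödinger perturbation theory. This applies at fixed $N$ to $U_0$ and $U_1$, which do not depend on $\hbar$. Asymptotic series are unique, so $P_k=\sum_{j\le k}(a_j^\beta-a_j^\alpha)\hbar^j$.

With $\bar E_\alpha=E_\alpha+e_0$ and $\bar E_\beta=E_\beta+e_1$, we conclude that

$$\big|(\bar E_\beta-\bar E_\alpha)-(E^{(k)}_\beta-E^{(k)}_\alpha)\big|\le C_kg^{2k+2}.\tag{15}$$

### E. Quantum splitting computation

We now return to the true landscape and prove Theorem 1. Its hypothesis makes $g^2\ln N$ as small as needed. We treat $\alpha$ and write $\psi=\psi_0$. The argument for $\beta$ is identical.

**An approximate eigenstate.** Let $\Theta=\prod_b\chi(4\eta_b)$, which has compact support in the cell. It equals one outside the set $S=\{\max_b|\eta_b|>1/2\}$. Lemma 5(a) with $p=c/g^2$, Markov's inequality and a union bound give

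$$\pi_S\equiv\int_S\psi^2\le CNe^{-c/g^2}.$$

The eigenvalue equation implies

$$(\hat H_0-e_0)\Theta\psi=-\hbar^2\nabla\cdot(\psi\nabla\Theta)+\tfrac{\hbar^2}2\psi\nabla^2\Theta .$$

For any smooth real $\vartheta$ of compact support, integration by parts and $U_0\ge0$ give

$$\|\nabla(\vartheta\psi)\|^2\le\|\psi\nabla\vartheta\|^2+\frac{2e_0}{\hbar^2}\|\vartheta\psi\|^2 .$$

We apply this to each component of $\nabla\Theta$. Comparison with a harmonic potential through Eq. (11) gives $e_0\le CN\hbar$. The derivatives of $\Theta$ vanish outside $S$, and its first and second derivatives have Euclidean norms at most $CN/\rho$ and $CN^2/\rho^2$. Therefore

$$\|(\hat H_0-e_0)\Theta\psi\|\le C\hbar N^{5/2}\Big(\frac{\hbar}{\rho^2}+\frac{\sqrt\hbar}{\rho}\Big)\sqrt{\pi_S}.$$

Now $\sqrt\hbar/\rho=g/\sqrt\Lambda$ and $\|\Theta\psi\|^2\ge1-\pi_S\ge1/2$. Powers of $N$ can be absorbed in the exponential. Since $V=E_\alpha+U_0$ in the cell, the state $q_\alpha=\Theta\psi/\|\Theta\psi\|$ satisfies

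$$\|(\hat H-\bar E_\alpha)q_\alpha\|\le\delta\equiv\hbar\Lambda^{-1/2}e^{-c/g^2}\tag{16}$$

for the true Hamiltonian, in every region containing the cell.

**Comparison with the cell state.** The variational principle gives $\bar E_\alpha\le\lambda_\alpha\le\bar E_\alpha+\delta$.

We use a consequence of Theorems 4.1 and 6.1 of Brascamp and Lieb [19]: if $\nabla^2U\ge\kappa^2$ everywhere, the gap above the ground state of $-\frac{\hbar^2}2\nabla^2+U$ is at least $\hbar\kappa$. By Eq. (11), the gap of $\hat H_0$ is $\gamma\ge c\hbar/(N\sqrt\Lambda)$.

Both $\phi_\alpha$ and $q_\alpha$ are nonnegative unit vectors with mean $\hat H_0$-energy at most $e_0+\delta$. Each is therefore within $\sqrt{2\delta/\gamma}$ of $\psi$. Since $\delta/\gamma\le CNe^{-c/g^2}$, we obtain

$$\|\phi_\alpha-q_\alpha\|\le\tfrac18 .\tag{17}$$

**The splitting.** For a doublet, one of the two products in Eq. (5) has modulus at least $1/4$. After relabeling, both $|\langle\Psi_1,\phi_\alpha\rangle|$ and $|\langle\Psi_2,\phi_\beta\rangle|$ are at least $1/4$. By Eq. (17), $|\langle\Psi_1,q_\alpha\rangle|\ge1/8$.

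Projecting Eq. (16) on $\Psi_1$ gives $|\mathcal E_1-\bar E_\alpha|\le8\delta$. Similarly $|\mathcal E_2-\bar E_\beta|\le8\delta$, and so

$$\big|E_{qs}-|\bar E_\beta-\bar E_\alpha|\big|\le16\delta .$$

The same bound holds when $E_{qs}=|\lambda_\beta-\lambda_\alpha|$. Since $\delta\le C_kg^{2k+2}$, Eq. (15) now gives Eq. (6).

**Existence of the doublet.** Let $\Pi$ project on the levels in $\Omega$ that lie within $8\delta$ of $\bar E_\alpha$ or $\bar E_\beta$. Equations (16) and (17) give $\|(1-\Pi)\phi_\alpha\|\le1/4$, and likewise for $\beta$.

The two cell states are orthonormal. The Gram matrix of $\Pi\phi_\alpha$ and $\Pi\phi_\beta$ is therefore the identity minus a positive semidefinite matrix of trace at most $1/8$. Its determinant is at least $7/8$, so $\Pi$ has rank at least two.

If the rank is two, the corresponding eigenstates satisfy Eq. (5), with left side at least $\sqrt{7/8}$. Otherwise more than two levels lie within $9\delta\le\exp[-c'/(\Lambda^7\hbar)]$ of $\lambda_\alpha$ or $\lambda_\beta$. This completes the proof of Theorem 1. ∎

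### F. Recall and precision

*Proof of Theorem 2.* Let $Y=\Delta E+\hbar A_1+\hbar^2A_2$. By Theorem 1, every DW with $|Y|<E_c-R_2$ is a TLS, and every TLS has $|Y|\le E_c+R_2$.

(a) The second statement gives recall one. Given $(A_1,A_2,\tilde A_2)$, each of the two conditions confines $\Delta E$ to an interval of length $2E_c+O(\hbar^3)$ that shrinks to the origin. By dominated convergence, both have probability $2p_0E_c[1+o(1)]$. The two probabilities differ by at most $4R_2\sup p$. The fraction of false selections is thus $O(R_2/E_c)=O(\hbar)$.

(b) By Theorem 1 with $k=1$, a TLS satisfies $|\Delta E+\hbar A_1|\le E_c+R_1$. Given $\mathcal F$ and $\Delta E$, this has probability at most $2M(E_c+R_1)/\hbar=O(\hbar)$. Conditioning also on independent training data does not change the bound. Averaging over the selected inputs proves the claim.

(c) The rule selects an interval of $\Delta E$ of length $4\pi\hbar^2$. Its center is displaced by $\hbar^2|A_2-\tilde A_2|$ from the center of the intervals in (a). Its intersection with either of them has length

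$$\hbar^2\max(0,\,4\pi-|A_2-\tilde A_2|)+O(\hbar^3).$$

The probabilities of selection and of being a TLS are both $4\pi\hbar^2p_0[1+o(1)]$. Dividing and using dominated convergence gives Eq. (7). ∎

*Proof of Proposition 3.* Add $\mu\,(r-|r_b^\beta|)^{2j}$, with $\mu>0$, to the potential of the bond. Cut this term off smoothly so that it vanishes near $r=|r_b^\alpha|$. Both minima and their energies are unchanged, as are all the $a_l^\alpha$.

For $j=1$, the Hessian $H_\beta$ gains a nonzero positive semidefinite term. Hence $a_1^\beta=\frac12\operatorname{tr}\sqrt{H_\beta}$ strictly increases.

For $j=2$, the derivatives through third order are unchanged. By Eq. (3), $a_2^\beta$ increases by $3\mu\,[\hat r\cdot\Gamma^\beta_{bb}(0)\hat r]^2>0$, where $\hat r$ is the direction of the bond. ∎

### G. Elastic susceptibility of a gapless solid

Consider a periodic simple cubic lattice with $N=L^3$ sites and nearest-neighbor potentials satisfying $v'(1)=v''(1)=1$. The higher derivatives are arbitrary within (A2) and may vary from bond to bond. Then $K_b$ is the identity and $H$ is the lattice Laplacian, whose gap vanishes as $L^{-2}$.

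The identity

$$\frac{e^{-|t|\sqrt H}}{2\sqrt H}=\int_0^\infty\frac{e^{-t^2/4\theta}}{\sqrt{4\pi\theta}}\,e^{-\theta H}\,d\theta$$

gives $\Lambda_\alpha\le C\int_0^\infty\|\nabla\nabla h_\theta\|_{\ell^1}\,d\theta$. Here $h_\theta$ is the lattice heat kernel and $\nabla$ is a lattice difference.

On $\mathbb Z$ the heat kernel is unimodal, with maximum at most $C(1+\theta)^{-1/2}$. Taking products and periodizing gives $\|\nabla h_\theta\|_{\ell^1}\le C(1+\theta)^{-1/2}$. Mixing on the torus gives $\|h_\theta-1/N\|_{\ell^1}\le Ce^{-c\theta/L^2}$. We write $h_\theta$ as a convolution of three copies of $h_{\theta/3}$, place a difference on two of them, and subtract $1/N$ from the third. The result is

$$\Lambda_\alpha\le C\int_0^\infty\frac{e^{-c\theta/L^2}}{1+\theta}\,d\theta\le C\ln N .$$

Suppose a second IS lies within $d_0$ of this one and has bounded bond compliances $\operatorname{tr}B_bH_\beta^{-1}B_b^T$. The proof of Lemma 4 at $s=1$, with a constant on the right of Eq. (9), gives $\Lambda_\beta\le C\ln^2N$. Theorem 1 therefore covers such defects in gapless anharmonic solids whose size is any power of $1/\hbar$.
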